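# Pearl Necklaces of Self-Avoiding Polymers in Random Media: Exact Asymptotics at Weak Repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldschmidt and Shiferaw argued from a Flory free energy that a long, weakly self-avoiding chain in a quenched medium forms a pearl necklace. We prove this on the lattice in every dimension $d\ge2$, in the limit where the chain length tends to infinity first and the repulsion $v$ then tends to zero. For a Gaussian potential we determine the free energy to within a vanishing fraction of the spacing between the relevant well depths. We also find the mass of the pearls and the length of the thread, and show that two chains in one sample choose the same necklace. For hard obstacles and for weak Gaussian disorder we obtain the leading free energy with its exact constant.

## 1. Introduction

A flexible chain in a gel or a porous solid is drawn to the rare regions where the medium is most hospitable. An ideal chain can place almost all its monomers in one such region. Excluded volume, however weak, forbids this once the chain is long enough. Goldschmidt and Shiferaw [1,2] proposed that the chain then fills many distant wells and joins them by stretched segments. Their argument assumes this conformation, takes the blobs and jumps to be of equal size, and drops numerical factors. Here we derive the necklace from the partition sum, without assuming anything about the conformation.

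We first treat a Gaussian potential of fixed strength. Choosing the wells turns out to be a greedy path problem for a Poisson process, and one constant of that problem fixes the expansion of the free energy. The constant cancels from the leading repulsion energy and thread length, which are therefore explicit. We also prove that the chain is localized in the sense of [1]: repeating the experiment in the same sample reproduces the monomer density.

We then turn to two situations in which the pearls extend over many sites, namely hard obstacles and weak Gaussian disorder. In both, the leading binding energy is that of one quantum particle in a box of side $1/v$. In the weak disorder limit this binding energy has a sharp threshold precisely when $d\ge4$.

## 2. The statistics of a self-repelling chain in a random medium

### 2.1 The lattice path integral

The chain is a continuous-time random walk on $\mathbb Z^d$, $d\ge2$. It starts at $0$, crosses each adjacent edge at rate one, and runs for a time $t$, the chain length. Write $\mathsf E$ for its expectation, $R$ for the set of visited sites, $\ell(x)$ for the time spent at $x$, and $\ell(A)=\sum_{x\in A}\ell(x)$. The partition sum is

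$$Z_t=\mathsf E\,e^{H},\qquad H=(\xi,\ell)-v\|\ell\|^2,\tag{1}$$

with the scalar product and norm of $\ell^2(\mathbb Z^d)$.

The variables $\xi(x)$ are independent and identically distributed, and large values are wells. They are either centered Gaussians of variance $g$, or they equal $0$ with probability $p$ and $-\infty$ (an obstacle) otherwise. We use $\mathbb P$ and an overbar for the disorder, and $\langle\cdot\rangle$ for the Gibbs average.

Let $f_-$ and $f_+$ be the lower and upper limits of $t^{-1}\ln Z_t$. These measure the binding energy per monomer, which is minus the free energy. The *thread length* $N$ is the least number of steps of a nearest-neighbor walk from $0$ with range $R$. Finally, $B(x,K)$ is the box of sup-norm radius $K$, and $\Lambda(U)$ is the largest Dirichlet eigenvalue of $\Delta+\xi$ on the obstacle-free part of a finite set $U$.

The limit $t\to\infty$ is always taken first, and statements hold for almost every sample. The symbol $o(\cdot)$ denotes a deterministic bound as $v\to0$. Constants $C$ do not depend on $v$. Constants $C_\xi$ may depend on $v$ and the sample, but not on $t$ or the path.

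A property holds *typically* if its Gibbs probability tends to one exponentially fast in $t$. For a path functional $\Phi$, Markov's inequality gives

$$\limsup_{t\to\infty} t^{-1}\ln\mathsf E\,e^{H+\Phi}<f_-+b\quad\Longrightarrow\quad \Phi\le bt\ \text{ typically}.\tag{2}$$

### 2.2 Earlier work and the Flory estimate

The ideal chain, $v=0$, was analyzed by Cates and Ball [3]. It is well understood rigorously, both in a potential [4] and among obstacles [5,6]. For strictly self-avoiding walks, Lacoin [7] and Chino and Sakai [8] compare quenched and annealed growth rates.

The closest rigorous work is that of König, Pétrélis, Soares dos Santos and van Zuijlen [9]. They study (1) for a Pareto potential, with $v$ tuned to the length $t$. They obtain a random variational problem with a quadratic energy and a travelling-salesman cost. For tail exponent above $2d$ they show that the chain occupies finitely many peaks. The same two ingredients appear below. Our problem differs in that $v$ is fixed as $t\to\infty$, the number of pearls is extensive, and the media are those of [1]. A related heuristic droplet picture has been developed for disordered bosons [10].

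The estimate of [1,2] can be summarized as follows. A well whose level exceeds the binding energy by $u$ gains $uw-vw^2$ from holding $w$ monomers. The best gain is $u^2/4v$, reached at $w=u/2v$. A stretched segment costs an amount proportional to its length. Hence the wells in use should be about $1/v$ apart and hold about $1/v$ monomers each, up to logarithms. This heuristic is not used in the proofs.

### 2.3 Greedy paths

For a field $r\ge0$, let $A_n[r]$ be the largest sum of $r$ over a connected set of at most $n$ sites containing $0$. Let $M_n[r]\le A_{n+1}[r]$ be the largest sum over the range of an $n$-step walk from $0$.

Martin [11] proved that, for an i.i.d. field, $A_n[r]/n$ converges almost surely to a limit not exceeding $C_d\int_0^\infty\mathbb P(r(0)>w)^{1/d}dw$, whenever this integral is finite. Suppose instead that $r(x)$ is a fixed function of i.i.d. variables in $B(x,K)$. Applying his theorem to each residue class modulo $2K+1$ gives

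$$\limsup_n \frac{A_n[r]}{n}\le C_d(2K+1)^d\int_0^\infty\mathbb P(r(0)>w)^{1/d}\,dw.\tag{3}$$

In particular, let membership in a stationary random set $\mathcal A$ be determined within distance $K\ge1$, with $\mathbb P(0\in\mathcal A)\le q\le1/2$. Bounding the probability in (3) by the smaller of $q$ and the Gaussian tail, we get

$$\limsup_n n^{-1}A_n[(1+\xi_+^2)1_{\mathcal A}]\le CK^dq^{1/d}\ln(1/q).\tag{4}$$

This holds for obstacles too, and $C$ is uniform for bounded $g$.

We also need the continuum problem of Gouéré and Marchand [12]. Give the points of a unit-intensity Poisson process in $\mathbb R^d$ independent rewards. Let $P(m)$ be the largest total reward of the distinct points on a polygonal line from $0$ of $\ell^1$-length at most $m$. Verges [13] proved, for any norm, that $P(m)/m$ converges almost surely to a finite constant if the rewards satisfy Martin's integral condition.

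We denote by $G=G(d)$ this constant for rewards $y^2$, where $y$ is exponential with mean one. Collecting the points near a coordinate axis shows that $G>0$.

### 2.4 The weight of a necklace

If a walk traverses an edge three or more times, delete two of the traversals. The multigraph of traversals stays connected and keeps its degree parities, so it still has an Euler trail from $0$. We can thus reduce every multiplicity to at most two without changing the range. Such a walk will be called *reduced*.

**Lemma 1.** *Let $U_1,\dots,U_k$ be disjoint finite obstacle-free sets. Let $z_i\in U_i$ maximize the modulus of a principal eigenfunction on $U_i$. Let $\pi$ be a reduced obstacle-free $n$-step walk from $0$ that visits every $z_i$. If $\theta>0$, $\tau_i\ge0$ and $t=n\theta+\sum\tau_i$, then*

$$\ln Z_t\ge\sum_i\big[\Lambda(U_i)\tau_i-v\tau_i^2-\ln|U_i|\big]-n\Big(2d\theta+\ln\frac1\theta\Big)-4d\theta\sum_{x\in\pi}\xi(x)_--8d\theta vt.\tag{5}$$

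*Proof.* Force the chain to follow $\pi$, making exactly one jump in each time slot of length $\theta$. Each slot has probability $\theta e^{-2d\theta}$. On the first arrival at $z_i$, insert a period $\tau_i$ during which the chain stays in $U_i$ and at the end of which it is at $z_i$. By the eigenfunction expansion, the weight of this period without repulsion is at least $e^{\Lambda(U_i)\tau_i}/|U_i|$.

Split $\ell=\ell^{s}+\ell^{p}$ into the contributions of the slots and of the periods. Since $\pi$ is reduced, $\ell^s\le4d\theta$ at every site. This bounds $(\xi,\ell^s)$ from below. It also gives

$$\|\ell\|^2\le\|\ell^p\|^2+2(\ell^s,\ell)\le\sum\tau_i^2+8d\theta t.\qquad\square$$

## 3. The necklace in a Gaussian potential of fixed strength

Fix $g>0$ and put $L=\ln(1/v)$. Let $a>1$ be the unique solution of

$$\rho:=\mathbb P(\xi(0)>a)=\left(\frac{4va^2\ln a}{Gg^2}\right)^{d},\tag{6}$$

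and define

$$\delta=\frac ga,\qquad F=a-2d+\frac{2d}{a}.$$

Then $a\sim\sqrt{2dgL}$, and $\delta$ is the scale on which the depths of the wells above $a$ vary. Equation (6) can be written as

$$\frac{G\delta^2\rho^{1/d}}{4v}=\ln a.\tag{7}$$

We call a visited site with $\xi>a$ a *pearl*.

**Theorem 1.** *(a) As $v\to0$, $f_\pm=F+o(\delta)$. Explicitly,*

$$f_\pm=\sqrt{2dgL}-2d-\sqrt{\frac{g}{2dL}}\left[\frac12\ln(4\pi dL)+d\ln\frac{4dL\ln L}{Gg}-\frac{2d}{g}+o(1)\right].\tag{8}$$

*(b) For every $\varepsilon>0$ and all small $v$, typically*

$$\sum_{x\in R}\left|\ell(x)-\frac{(\xi(x)-a)_+}{2v}\right|\le\varepsilon t,\tag{9}$$

$$\big|v\|\ell\|^2-d\delta t\big|\le\varepsilon\delta t,\qquad\big|N\ln a-d\delta t\big|\le\varepsilon\delta t.\tag{10}$$

*The number of pearls typically lies between $C^{-1}vt/\delta$ and $Cvt/\delta$.*

*(c) Let $\ell,\ell'$ belong to two independent chains in the same sample. The upper and lower limits of $t^{-1}\overline{\langle\|\ell-\ell'\|^2\rangle}$ both equal $(2+o(1))/\delta$.*

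Thus the mean mass of a pearl is of order $1/(v\sqrt L)$, and the thread length per pearl is of order $1/(vL\ln L)$. By (10) and (c), the mean squared difference of two replicas is only a fraction $(4+o(1))vL/g$ of the typical value of $\|\ell\|^2$.

### 3.1 The deep wells as a Poisson process

Put $y(x)=(\xi(x)-a)/\delta$. The Gaussian tail satisfies $\mathbb P(y(0)>w)/\rho\to e^{-w}$ locally uniformly in $w$. Its hazard rate above $a$ is at least $a/g$, so also $\mathbb P(y(0)>w)\le\rho e^{-w}$ for $w\ge0$.

**Lemma 2.** *For fixed $c\in\mathbb R$ and all large $n$,*

$$M_n[(y-c)_+^2]=(Ge^{-c/d}+o(1))\rho^{1/d}n.\tag{11}$$

*A walk $\pi$ attaining the maximum for $c=0$ satisfies*

$$\sum_{x\in\pi}y(x)_+=\Big(\frac G{2d}+o(1)\Big)\rho^{1/d}n.\tag{12}$$

*Proof.* Take a Poisson process of positions and marks on $\mathbb R^d\times\mathbb R$ with intensity $\rho\,dx\,e^{-w}dw$. Let $w_z$ be the largest mark in the unit cube centered at $z$. We may construct $\xi(z)$ as the number whose Gaussian tail probability is $1-\exp(-\rho e^{-w_z})$. Then $y(z)$ is an increasing function of $w_z$, and $y(z)-w_z\to0$ uniformly for $w_z$ in a compact set.

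Let $r(z)=(y(z)-c)_+^2$, and let $r^*(z)$ be the sum of $(w-c)_+^2$ over all marks in the cube. Two marks above $c-1$ occur with probability $O(\rho^2)$. A mark above $b$ occurs with probability at most $\rho e^{-b}$. Hence $\mathbb P(|r-r^*|>w)=o(\rho)$ for each $w>0$.

Both $r$ and $r^*$ have tails bounded by $C\rho e^{-\sqrt w/2}$. For $r^*$, note that $S=\sum(w-c)_+$ satisfies $S\ge\sqrt{r^*}$ and $\overline{e^{S/2}1_{S>0}}=2\sinh(\rho e^{-c})$. Dominated convergence in (3) now gives $A_n[|r-r^*|]=o(\rho^{1/d})n$.

It remains to evaluate $M_n[r^*]$. By scaling, the continuum problem with rewards $(w-c)_+^2$ has constant $Ge^{-c/d}\rho^{1/d}$. Converting a lattice walk into a polygonal line through the points of its cubes adds at most $d$ to the length per rewarded point. So does the reverse conversion. The number of these points is at most $C\rho^{1/d}$ times the length. For walks this follows from (3), and for lines from [13] with unit rewards. The lengths therefore change by a factor $1+o(1)$, which proves (11).

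The function $S_\pi(c)=\sum_{x\in\pi}(y(x)-c)_+^2$ is convex. It is bounded by $m(c)=M_n[(y-c)_+^2]$, with equality at $c=0$. For $c>0$ it follows that

$$\frac{m(0)-m(c)}c\le-S_\pi'(0)=2\sum_{x\in\pi}y(x)_+\le\frac{m(-c)-m(0)}c.$$

Insert (11), then let $v\to0$ and $c\to0$, to obtain (12). $\square$

### 3.2 The lower bound

Take $n=\lfloor d\delta t/\ln a\rfloor$ and a maximizing walk $\pi$ from Lemma 2. Put $\vartheta=1/\ln a$. Call a site $z$ with $\xi(z)>a$ *clean* if no other site of $B(z,2)$ has $\xi>a$ and all neighbors of $z$ have $\xi\ge-\vartheta a$.

These two conditions are independent of $\xi(z)$ and fail with probability $o(1)$. Let $I$ be the set of clean sites of $\pi$. By (3), restricting $\sum y_+^2$ and $\sum y_+$ to $I$ changes them by $o(\rho^{1/d})n$. Also $|I|\le C\rho^{1/d}n$.

For $z\in I$, let $U_z$ consist of $z$ and its neighbors. These sets are disjoint. Use the trial function equal to $1$ at $z$ and $1/a$ at the neighbors. It gives

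$$\Lambda(U_z)-F\ge\frac{\delta y(z)-\frac{2d}a+\frac{4d}a-\frac{2d}{a^2}\big(\vartheta a+a+\frac{2d}a\big)}{1+2d/a^2}\ge(1-o(1))\,\delta y(z)-o(\delta).$$

Extend $\pi$ to cover the sets $U_z$ and reduce it. The result has $n'\le(1+o(1))n$ steps.

Apply Lemma 1 with $\theta=1/a$ and $\tau_z=\gamma\delta y(z)/2v$, where $\gamma$ is chosen to make the total time equal to $t$. By (7) and (12),

$$\sum_{z\in I}\frac{\delta y(z)}{2v}=(1+o(1))\frac{n\ln a}{d\delta}=(1+o(1))t.$$

Since $n'\theta=o(t)$, we have $\gamma=1+o(1)$.

Now subtract $Ft$ from (5). The terms $Fn'\theta$, $2dn'\theta$, $\sum\ln|U_z|$ and $4d\theta\sum\xi_-$ are all $O(n)=o(\delta)t$, the last by (3). Also $v\theta=o(\delta)$. What remains is

$$\ln Z_t-Ft\ge(1-o(1))\frac{\delta^2}{4v}\sum_{z\in I}y(z)^2-n\ln a-o(\delta)t.$$

By (7) and (11), the first term is $(1+o(1))n\ln a$. Therefore

$$f_-\ge F-o(\delta).\tag{13}$$

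### 3.3 The upper bound

We must now control all conformations. Completing the square turns the repulsion into a lowering of $\xi$, at a price paid once for each visited well. In the lowered potential, every step of the thread will cost almost $\ln a$.

Put $K=\lceil\ln a\rceil$. A site is *high* if $\xi>3a/4$. Consider a high site $z$ with no other high site in $B(z,K)$. It is *shallow* if $\xi(z)\le a-1$. It is *deep* if $\xi(z)>a-1$ and all its neighbors have $\xi\le\vartheta a$. Let $\mathcal S$ be the set of shallow and deep sites, and $\mathcal I$ the set of all other high sites. Then

$$\mathbb P(0\in\mathcal I)\le(2K+1)^d\rho^{9/8+o(1)}+2d\rho\,e^{Ca-\vartheta^2a^2/2g}.$$

This is smaller than $\rho$ times any fixed negative power of $a$. By (4), for small $v$ and large $n$,

$$A_n[(1+\xi^2)1_{\mathcal I}]\le a^{-10}\rho^{1/d}n.\tag{14}$$

Fix $c\in[-\frac12,\frac12]$ and $\varepsilon>0$. Define

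$$u=\begin{cases}(\xi-a-c\delta)_+&\text{on }\mathcal S,\\(\xi-3a/4)_+&\text{off }\mathcal S,\end{cases}\qquad W=\xi-u+\frac\delta21_{\{\xi\le a-\delta\}},\qquad\lambda=F+(c+\varepsilon)\delta.$$

**Lemma 3.** *For small $v$,*

$$\sup_t\ \mathsf E\exp\big[(W-\lambda,\ell)+(1-o(1))N\ln a\big]<\infty.\tag{15}$$

*Proof.* Let $J$ count the jumps with neither endpoint in $\mathcal S$. Give the corresponding edges the weight $q_{xx'}=\vartheta a$, and all other edges the weight $1$. Set $h=(1-(2d+2)\vartheta)a$ at deep sites, $h=a/8$ at shallow sites, and $h=1$ elsewhere. We claim that

$$\sum_{x'\sim x}q_{xx'}h(x')\le(\lambda+2d-W(x))\,h(x).\tag{16}$$

Note that $\lambda+2d=a+2d/a+(c+\varepsilon)\delta$, and that $W\le a+c\delta$ at deep sites. No site has two neighbors in $\mathcal S$. The four possible cases are as follows.

| Site $x$ | Left side is at most | Right side is at least |
|---|---|---|
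| deep | $2d$ | $(2d+\varepsilon g)(1-o(1))$ |
| shallow | $2d$ | $(1-o(1))a/8$ |
| neighbor of a deep site | $(1-2\vartheta)a$ | $(1-\vartheta)a-O(1/a)$ |
| any other | $a/8+2d\vartheta a$ | $a/4-O(1/a)$ |

This proves (16). If $X_t$ is the position of the walk, (16) says that $h(X_t)(\vartheta a)^Je^{(W-\lambda,\ell)}$ is a nonnegative supermartingale. Since $1\le h\le a$, we obtain

$$\mathsf E\big[(\vartheta a)^Je^{(W-\lambda,\ell)}\big]\le a.$$

Between successive visits to two different sites of $\mathcal S$, at least $K-1$ jumps are counted by $J$. Hence $|R\cap\mathcal S|\le1+J/(K-1)$. Reducing the walk leaves at most $4d$ traversals of edges at each site of $\mathcal S$. Consequently

$$N\le\Big(1+\frac{4d}{K-1}\Big)J+4d.$$

Since $\ln(\vartheta a)=(1-o(1))\ln a$, (15) follows. $\square$

Now fix $\alpha,\beta>0$ with $e^{-c/d}<\alpha\beta$, and put

$$\Phi=(1-\alpha)v\|\ell\|^2+(1-\beta)N\ln a+\alpha v\sum_{x\in R}\Big(\ell(x)-\frac{u(x)}{2\alpha v}\Big)^2+\frac\delta2\,\ell(\{\xi\le a-\delta\}).$$

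Expanding the square gives the identity

$$H+\Phi=(W,\ell)+\sum_{x\in R}\frac{u(x)^2}{4\alpha v}+(1-\beta)N\ln a.$$

We have $u^2\le\delta^2(y-c)_+^2+\xi^21_{\mathcal I}$, and $R$ is the range of an $N$-step walk. Equations (7), (11) and (14) therefore give, for every path,

$$\sum_{x\in R}\frac{u(x)^2}{4\alpha v}\le\Big(\frac{e^{-c/d}}\alpha+o(1)\Big)N\ln a+C_\xi.$$

The total coefficient of $N\ln a$ is $1-\beta+e^{-c/d}/\alpha+o(1)$, which is below $1$ by a fixed margin. Lemma 3 yields, for small $v$,

$$\limsup_t t^{-1}\ln\mathsf E\,e^{H+\Phi}\le F+(c+\varepsilon)\delta.\tag{17}$$

For $\alpha=\beta=1$ we have $\Phi\ge0$, and $c,\varepsilon>0$ can be arbitrarily small. Together with (13), this proves $f_\pm=F+o(\delta)$.

Taking logarithms in (6) gives

$$\frac{a^2}{2g}=dL-\frac12\ln(4\pi dL)-d\ln\frac{4dL\ln L}{Gg}+o(1).$$

Expanding the square root gives (8), which completes part (a).

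### 3.4 The conformation of the chain

By (2), (13) and (17), for every admissible choice of the parameters and all small $v$,

$$\Phi\le(c+2\varepsilon)\delta t\quad\text{typically}.\tag{18}$$

Take $\beta=1$, $\alpha$ close to $1$, and $c=-d\ln\alpha+\varepsilon$. Dropping the nonnegative terms of $\Phi$ gives

$$(1-\alpha)v\|\ell\|^2\le(-d\ln\alpha+3\varepsilon)\delta t.$$

Using $\alpha$ on either side of $1$, with $\varepsilon\ll|1-\alpha|\ll1$, proves the first estimate in (10). Exchanging the roles of $\alpha$ and $\beta$ proves the second.

Let $R'=R\cap\{\xi>a-\delta\}$. By (3), (7) and (10), typically

$$|R'|\le C\rho^{1/d}N+C_\xi\le Cvt/\delta.\tag{19}$$

Next use (18) with $\alpha=\beta=1$, a small $c>0$ and $\varepsilon=c/2$. It gives

$$\ell(R\setminus R')\le4ct,\qquad\sum_{x\in R}\Big(\ell(x)-\frac{u(x)}{2v}\Big)^2\le\frac{2c\delta t}v.$$

By Cauchy–Schwarz and (19), $\sum_{R'}|\ell-u/2v|\le C\sqrt c\,t$.

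On $R'$ we have $|u-(\xi-a)_+|\le c\delta+\xi1_{\mathcal I}$. By (14) and (19), the sum of this difference, divided by $2v$, is at most $(Cc+o(1))t$. Off $R'$ the quantity $(\xi-a)_+$ vanishes. Since $c$ is arbitrary, (9) follows.

The upper bound on the number $k$ of pearls is contained in (19). By (9), the pearls carry at least $t/2$ monomers. Hence $t^2/4\le k\|\ell\|^2$, and (10) gives the lower bound. This proves part (b).

### 3.5 Two replicas in the same sample

We use Gaussian integration by parts, as is done for directed polymers [14]. Let $Z_t(\zeta)$ be the partition sum in the potential $\zeta\xi$. The function $\psi_t(\zeta)=t^{-1}\overline{\ln Z_t(\zeta)}$ is convex, and

$$\psi_t'(1)=\frac gt\sum_x\overline{\langle\ell(x)^2\rangle-\langle\ell(x)\rangle^2}=\frac g{2t}\,\overline{\langle\|\ell-\ell'\|^2\rangle}.\tag{20}$$

The sums may be exchanged because, at fixed $t$, all moments of $Z_t^{\pm1}$ are finite and the free walk reaches distant sites with superexponentially small probability.

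Since $\|\ell\|\le t$, the Gaussian Poincaré inequality bounds the variance of $t^{-1}\ln Z_t(\zeta)$ by $\zeta^2g$. By part (a), applied with variance $\zeta^2g$, the almost sure upper and lower limits of this variable are $(\zeta+o(1))a$. Its mean must therefore stay bounded as $t\to\infty$. So it is bounded in $L^2$ and uniformly integrable.

It follows that $\psi_t(\zeta)=(\zeta+o(1))a$ for large $t$, for each fixed $\zeta>0$. Convexity gives $\psi_t'(1)=(1+o(1))a$. Inserting this in (20) proves part (c), and Theorem 1 is established.

## 4. Extended pearls: hard obstacles and weak Gaussian disorder

At fixed $g$ the pearls eventually shrink to single sites. The calculations of [1,2] concern blobs that cover many sites, and we now treat both of their settings.

For obstacles, assume $p_c<p<1$, where $p_c$ is the site percolation threshold. Assume also that $0$ lies in the infinite cluster $\mathcal C$ of free sites. Let $\nu=|\ln p|$. Let $\omega_d$ be the volume of the unit ball in $\mathbb R^d$, and $\mu_d$ the lowest Dirichlet eigenvalue of $-\Delta$ on it. Define

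$$r_v=\left(\frac{d\ln(1/v)}{\omega_d\nu}\right)^{1/d},\qquad E_v=\frac{\mu_d}{r_v^2}.$$

For weak Gaussian disorder, fix $s>0$ and let $g\to0$ with $v=e^{-s/g}$. In this case put $\mathcal C=\mathbb Z^d$, and define

$$\chi(s)=\sup\Big\{\sqrt{2ds}\,\|\varphi\|_4^2-\|\nabla\varphi\|^2:\ \|\varphi\|=1,\ \varphi\text{ finitely supported}\Big\},\tag{21}$$

where $\|\nabla\varphi\|^2=(\varphi,-\Delta\varphi)$. This is a continuous, nondecreasing, convex function of $\sqrt s$, with $\chi(0)=0$.

**Theorem 2.** *(a) Among obstacles, $f_\pm=-(1+o(1))E_v$. In three dimensions,*

$$f_\pm\sim-\pi^2\left(\frac{4\pi|\ln p|}{9\ln(1/v)}\right)^{2/3}.$$

*(b) In the weak Gaussian limit, $f_\pm\to\chi(s)$.*

*(c) Consider either setting, assuming $\chi(s)>0$ in the second. For every $\varepsilon\in(0,\frac12)$ and all small $v$, typically the sites with*

$$v^{-1+\varepsilon}\le\ell(x)\le v^{-1}$$

*carry at least $(1-\varepsilon)t$ monomers, and $v^\varepsilon t\le|R|\le v^{-\varepsilon}t$.*

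Part (c) says that almost all the mass sits on $v^{1+o(1)}t$ sites, with $v^{-1+o(1)}$ sites of thread for each of them.

### 4.1 The relation to a quantum particle in a finite box

We treat the two media together. Define an energy unit $\mathcal E$ and a level $\lambda(\sigma)$ by

$$\mathcal E=E_v,\quad\lambda(\sigma)=-\sigma^{-2/d}E_v\qquad\text{(obstacles)},$$

$$\mathcal E=1,\quad\lambda(\sigma)=\chi(\sigma s)\qquad\text{(weak Gaussian disorder)}.$$

In both cases $\mathcal E=v^{o(1)}$, and $\lambda(\sigma)/\mathcal E$ is continuous, nondecreasing and independent of $v$. Parts (a) and (b) assert that $f_\pm=\lambda(1)+o(\mathcal E)$. The next lemma, a form of the Lifshitz tail estimate, identifies $\lambda(\sigma)$ as the best level available in a box of side $v^{-\sigma}$.

**Lemma 4.** *Fix $\sigma>0$.*

*(i) If $K\le C/\mathcal E$, then $\mathbb P(\Lambda(B(0,K))>\lambda(\sigma))\le v^{d\sigma+o(1)}$.*

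*(ii) Fix $\sigma'>\sigma$ and $\varepsilon>0$. For small $v$, a cube of side $\lceil v^{-\sigma'}\rceil$ contains a set $U\subset\mathcal C$ with $\Lambda(U)\ge\lambda(\sigma)-\varepsilon\mathcal E$, with probability at least $p_\infty^2/2$. Here $p_\infty=\mathbb P(0\in\mathcal C)$.*

*Proof.* (i) Write $B=B(0,K)$. In the Gaussian case, $(\xi,\varphi^2)\le\|\xi1_B\|\,\|\varphi\|_4^2$ for $\varphi$ supported in $B$. The event therefore forces $\|\xi1_B\|^2>2d\sigma s$. As $|B|$ is bounded, this has probability $e^{-(1+o(1))d\sigma s/g}=v^{d\sigma+o(1)}$.

For obstacles we use the theorem of Donsker and Varadhan [15]. The range $\mathcal R_n$ of an $n$-step simple random walk satisfies

$$\ln\mathsf E\,p^{|\mathcal R_n|}\sim-\min_{r>0}\Big[\nu\omega_dr^d+\frac{n\mu_d}{2dr^2}\Big].$$

If $\Lambda(B)>-E$, the transition matrix killed at obstacles and outside $B$ has an eigenvalue above $1-E/2d$. Taking the trace of an even power gives

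$$\mathbb P(\Lambda(B)>-E)\le|B|\,(1-E/2d)^{-n}\,\mathsf E\,p^{|\mathcal R_n|}.$$

Set $r=\sigma^{1/d}r_v$ and $E=\mu_d/r^2=-\lambda(\sigma)$. Choose an even $n\sim d^2\nu\omega_dr^{d+2}/\mu_d$, so that $r$ is asymptotically the minimizer. The bound becomes $|B|e^{-(1+o(1))\nu\omega_dr^d}=v^{d\sigma+o(1)}$.

(ii) In the Gaussian case, take $\varphi$ within $\varepsilon$ of the supremum defining $\chi(\sigma s)$. On its support $U$, require

$$\xi\ge\sqrt{2d\sigma s}\,\varphi^2/\|\varphi\|_4^2.$$

For obstacles, require a lattice ball $U$ of radius $\sigma^{1/d}r_v$ to be free. The discretized continuum ground state then gives $\Lambda(U)\ge\lambda(\sigma)-o(\mathcal E)$. In both cases the requirement has probability $v^{d\sigma+o(1)}$ and implies the desired eigenvalue bound.

Pack the cube with disjoint translates of $U$. The mean number $m$ that meet the requirement tends to infinity. Let $X$ count those that also lie in $\mathcal C$. By Harris's inequality, $\overline X\ge p_\infty m$. By independence of the requirements, $\overline{X^2}\le m+m^2$. Hence $\mathbb P(X>0)\ge p_\infty^2/2$. $\square$

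### 4.2 A row of pearls

Fix $\sigma<\sigma'<1$ and $\varepsilon>0$. Put $Y=\lceil v^{-\sigma'}\rceil$ and $Q_j=jYe_1+[0,Y)^d$. Call $Q_j$ good if it contains a set as in Lemma 4(ii). By the ergodic theorem, good cubes have density at least $p_\infty^2/2$.

Let $x_j$ be the point of $\mathcal C$ nearest to $jYe_1$, with a translation-covariant rule for ties. Let $D_j$ be the largest graph distance in $\mathcal C$ from $x_j$ to a point of $(\mathcal C\cap Q_j)\cup\{x_{j+1}\}$.

We use the following fact about supercritical site percolation, proved in [16, Theorem 1.3 and Section 2.1] following [17]. Except with probability $Cr^{-3}$, the box $B(0,r)$ meets $\mathcal C$, and any two points of $\mathcal C\cap B(0,r)$ are at graph distance at most $Cr$. It follows that $\overline{D_0}\le CY$. In the Gaussian case this bound is trivial.

Go from $0$ through $x_0,x_1,\dots$, making a round trip to the site required by Lemma 1 in each of the first $k$ good cubes. By the ergodic theorem, the reduced walk has $n\le CYk$ steps for large $k$.

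Put $\tau=\sqrt{Y/v}$ and $k=\lfloor t/\tau\rfloor$, so that $n\le C\sqrt{vY}\,t$. Apply Lemma 1 with $\theta=1$ and equal periods $(t-n)/k\in[0,2\tau]$. By (3), $\sum_{x\in\pi}\xi(x)_-\le Cn$ in the Gaussian case, and this sum vanishes for obstacles. Every loss in (5) is then at most $C\sqrt{vY}\,t$, so

$$f_-\ge\lambda(\sigma)-\varepsilon\mathcal E-C\sqrt{vY}.$$

The last term is $o(\mathcal E)$. Letting $\sigma\uparrow1$ and $\varepsilon\downarrow0$ after $v\to0$ gives

$$f_-\ge\lambda(1)-o(\mathcal E).\tag{22}$$

### 4.3 The cost of leaving the wells

The next lemma plays the role of Lemma 3. Its first step is the Combes–Thomas estimate [18].

**Lemma 5.** *There is $C_0=C_0(d)$ with the following property. Let $0<\eta\le1$, let $K\ge C_0/\eta$ be an integer, and put $\kappa=(2K+1)^{-d}\ln2$. Suppose that the largest Dirichlet eigenvalue of $\Delta+W$ is at most $\lambda-\eta$ on every box of radius $K$. Then, for all $t$,*

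$$\mathsf E\,e^{(W-\lambda,\ell)+\kappa|R|}\le4(2K+1)^{d/2}.$$

*Proof.* On the free sites of $B=B(z,K)$, let $T=\lambda-\Delta-W\ge\eta$. The expectation of $e^{(W-\lambda,\ell)}$ for a walk run from $z$ until it leaves $B$ is $(T^{-1}b)(z)$. Here $b(x)\le d$ is the number of neighbors of $x$ outside $B$.

Let $D$ be multiplication by $e^{-\alpha|x-z|_\infty}$, with $\alpha^2=\eta/4d$. For real $\varphi$,

$$(\varphi,DTD^{-1}\varphi)\ge\big(\eta-2d(\cosh\alpha-1)\big)\|\varphi\|^2\ge\frac\eta2\|\varphi\|^2.$$

Therefore

$$(T^{-1}b)(z)\le\frac2\eta\|Db\|\le\frac{2d}\eta|B|^{1/2}e^{-\alpha K}.$$

This is at most $1/4$ when $C_0$ is large, because $1/\eta\le K$ and $\alpha K\ge\sqrt{C_0K/4d}$. The weight of staying in $B$ for any fixed time is at most $|B|^{1/2}$.

Restart the walk at each exit, in a box centered at its current position. The paths with exactly $k$ exits have weight at most $4^{-k}|B|^{1/2}$, and they satisfy $e^{\kappa|R|}\le2^{k+1}$. Summing over $k$ proves the lemma. $\square$

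Fix $0<\sigma_-<1<\sigma_+$ and a small $\eta_0>0$. Put $\eta=\eta_0\mathcal E$ and $K=\lceil C_0/\eta\rceil$, so that $\kappa=v^{o(1)}$. Let $\mathcal A_\pm$ be the union of the boxes $B$ of radius $K$ with $\Lambda(B)>\lambda(\sigma_\pm)$. By Lemma 4(i) and (4), for every path,

$$\sum_{x\in R\cap\mathcal A_\pm}(1+\xi(x)_+^2)\le v^{\sigma_\pm+o(1)}|R|+C_\xi.\tag{23}$$

Define

$$h=\lambda(1)-\lambda(\sigma_-),\qquad u=(\xi-\lambda(\sigma_+))_+1_{\mathcal A_+},\qquad W=\xi-u+h1_{\mathcal A_-^c}.$$

On every box $B$ of radius $K$, the largest eigenvalue of $\Delta+W$ is at most $\lambda(\sigma_+)$. There are three cases:

1. If $\Lambda(B)\le\lambda(\sigma_-)$, then $W\le\xi+h$ gives the bound $\lambda(1)$.
2. If $\lambda(\sigma_-)<\Lambda(B)\le\lambda(\sigma_+)$, then $B\subset\mathcal A_-$, so $W\le\xi$ on $B$.
3. If $\Lambda(B)>\lambda(\sigma_+)$, then $B\subset\mathcal A_+\subset\mathcal A_-$, so $W\le\lambda(\sigma_+)$ on $B$.

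At each visited site, $-\frac v2\ell^2\le-u\ell+u^2/2v$. Since $u\le1+\xi_+$ and $\sigma_+>1$, (23) gives

$$\sum_{x\in R}\frac{u(x)^2}{2v}\le\frac\kappa2|R|+C_\xi$$

for small $v$. Now put

$$\Phi=\frac v2\|\ell\|^2+h\,\ell(\mathcal A_-^c)+\frac\kappa2|R|\ge0.$$

Then $H+\Phi\le(W,\ell)+\kappa|R|+C_\xi$, and Lemma 5 yields

$$\limsup_t t^{-1}\ln\mathsf E\,e^{H+\Phi}\le\lambda(\sigma_+)+\eta_0\mathcal E.\tag{24}$$

Let $\sigma_+\downarrow1$ and $\eta_0\downarrow0$ after $v\to0$. Together with (22), this proves parts (a) and (b).

For part (c), take $\sigma_-=1-\varepsilon/2$. Then $h/\mathcal E$ is a positive constant. In the Gaussian case this follows from $\chi(s)>0$ and the convexity bound $\chi(\sigma_-s)\le\sqrt{\sigma_-}\,\chi(s)$.

By (2), (22) and (24), we can choose $\sigma_+$ and $\eta_0$ so that typically $\Phi\le\frac\varepsilon8\min(1,h)\,t$. This has three consequences. The sites with $\ell>1/v$ carry at most $v\|\ell\|^2\le\varepsilon t/4$ monomers. The sites outside $\mathcal A_-$ carry at most $\varepsilon t/8$. Finally, $|R|\le t/\kappa=v^{o(1)}t$.

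By (23), the sites of $\mathcal A_-$ with $\ell<v^{-1+\varepsilon}$ then carry at most $v^{\varepsilon/2+o(1)}t$ monomers. Hence at least $(1-\varepsilon)t$ monomers lie on sites of $\mathcal A_-$ with $v^{-1+\varepsilon}\le\ell\le v^{-1}$. There are at least $vt/2$ such sites. A second use of (23) gives $|R|\ge v^{\varepsilon/2+o(1)}t\ge v^\varepsilon t$. This completes the proof of Theorem 2.

### 4.4 The binding threshold at weak disorder

By (21), $\chi(s)>0$ exactly when $s>s_c$, where

$$\sqrt{2ds_c}=\inf_{\varphi\ne0}\frac{\|\nabla\varphi\|^2}{\|\varphi\|_4^2}.$$

Thresholds of this type are familiar from the discrete nonlinear Schrödinger equation [19].

For $d=2,3$, a normalized tent function of radius $r$ has $\|\varphi\|_4^2\asymp r^{-d/2}$ and $\|\nabla\varphi\|^2\asymp r^{-2}$. Taking $r$ to be a large multiple of $s^{-1/(4-d)}$ gives a lower bound on $\chi$. The Gagliardo–Nirenberg inequality $\|\varphi\|_4^2\le C\|\nabla\varphi\|^{d/2}$, valid for $\|\varphi\|=1$, gives a matching upper bound. Thus $s_c=0$ and

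$$\chi(s)\asymp s^{2/(4-d)}\qquad(s\to0).$$

In three dimensions this is the law $(g\ln(1/v))^2$ predicted in [1,2]. Formula (21) supplies the exact function for all values of $g\ln(1/v)$.

For $d\ge4$, the Sobolev inequality gives $\|\varphi\|_4^2\le\|\varphi\|_{2d/(d-2)}^2\le C\|\nabla\varphi\|^2$, so $s_c>0$. The limiting binding energy then vanishes at $v=e^{-s_c/g}$, a repulsion exponentially smaller than the disorder strength.

## 5. Conclusions

We have shown that a long chain with weak self-repulsion in a quenched medium forms a pearl necklace in every dimension $d\ge2$. In a Gaussian potential, the chain follows a nearly optimal greedy path through the deep wells and fills each visited well to a common level $a$. The pearls therefore have unequal masses, given by (9). To leading order, the repulsion energy and the stretching cost per monomer are equal, and both are $dg/a$. The free energy is given by (8), and two replicas have almost the same monomer density.

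For hard obstacles and weak Gaussian disorder, the repulsion acts as a finite system of side $1/v$ acts on an ideal chain. This restores the analogy with a quantum particle at leading order and fixes the constants left open by the Flory argument.

Our results concern small $v$. They do not decide whether the delocalization proposed in [1,2] at $v\approx g$ in three dimensions is a true phase transition. The threshold of Section 4.4 is a statement about the limit $g\to0$ only. The end-to-end exponent of the necklace also remains undetermined here.
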